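\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle_\infty}

\begin{document}

\title{Nonvolatile recoil-induced resonance memory beyond the thermal-motion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that thermal motion need not limit the lifetime of the recoil-induced resonance memory in a pure two-level system. Short pulses of a piecewise parabolic lattice bring the stored density grating back at regular intervals, even when their time-averaged depth is far below the thermal energy. If $N$ is the number of motional states in one phase-space cell of the pulse train, the first echo has amplitude $1-1/(2N)$, against at most $0.58$ for a sinusoidal pulse. After $n$ revivals the error is $O(\ln N\ln n/N)$ however hot the gas is, so the storage time is exponentially long in $N/\ln N$. We also bound the damage done by reading pulses of any intensity, with spontaneous emission and back-action included. All bounds are nonperturbative and are proved for noninteracting atoms and impulsive pulses. For the parameters of the original cesium experiment, whose lifetime was $30\,\mu$s, ideal pulses return a weak grating to within $7\%$ after $4.8$~ms, with a read every $0.4$~ms.
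\end{abstract}

\maketitle

\section{Introduction}

\noindent A memory that writes light into a spatial pattern in a gas has to contend with the motion of the atoms. When the pattern is an internal coherence, motional dephasing can be countered with state-dependent light shifts \cite{Kurzyna24} or with auxiliary levels \cite{Wenniger26}. These tools are not available for a pattern stored in the motion itself.

De Almeida \emph{et al.} \cite{Almeida16} realized a memory of the latter kind, using recoil-induced resonance (RIR) \cite{Guo92,Courtois94} in a pure two-level system (TLS). A coupling beam and a probe beam write a density grating, which later diffracts a reading beam. They found that reading does not erase the grating, and that ballistic motion washes it out in about $30\,\mu$s. Later work added storage in the vibrational levels of a lattice \cite{Lopez17} and amplification during readout \cite{Lopez20}. Capella \emph{et al.} \cite{Capella22} explained the nonvolatility in a first-order theory without spontaneous emission or back-action, in which the lifetime is again set by thermal motion.

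There are two established ways of keeping a density grating for longer. The first is to bind the atoms, in a lattice \cite{Zhao09,Sagi26} or in a harmonic trap where the grating revives \cite{Wu07}. This requires a depth above the thermal energy. The second is the grating echo \cite{Cahn97,Andersen09}, in which a standing-wave pulse rephases free atoms. Its amplitude is a Bessel function, so at most $34\%$ of the diffracted intensity returns. Part of such an echo can survive many further sinusoidal kicks at quantum resonance \cite{Wu09}. In electron beams, sawtooth-like modulations are known to improve on the Bessel values for classical bunching \cite{Stupakov11,Hemsing13}.

In this article we show that a pulsed array of atomic lenses returns the RIR grating with an efficiency approaching one, at any temperature, and with a loss that grows only logarithmically in time. The dynamics is that of the sawtooth map at a stable value of its kick strength \cite{Lakshminarayan93}. We treat it as a set of confocal lens waveguides, whose modes are known to be prolate spheroidal functions \cite{Goubau61,Boyd61,Slepian61}. The key observation is that these waveguides tile the whole phase space, so every velocity class is guided, apart from a logarithmic number of modes per waveguide. To our knowledge the resulting storage and readout bounds are new.

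\section{Protocol and results}

We consider noninteracting atoms of mass $m$ and their motion along the grating wavevector, of modulus $q=2\pi/\Lambda$. The writing beams leave the atoms in a motional state $\rho$, which may be arbitrary. In an optically thin sample the retrieved field is proportional to
\begin{equation}
S=\Tr(\rho Z),\qquad Z=e^{iqx}.
\end{equation}
In free flight, $|S|^2$ decays as $\exp(-t^2/\tau_g^2)$, with $\tau_g=1/(q\sigma_v)$ and $\sigma_v^2=k_BT/m$ \cite{Almeida16}.

During the storage we apply, with period $\tau$, short pulses of a far-detuned lattice of period $d=\Lambda/2$. We define
\begin{equation}
y=\frac{x}{d},\qquad w=\frac{p\tau}{md},\qquad N=\frac{md^2}{2\pi\hbar\tau},
\end{equation}
so that $[y,w]=i/(2\pi N)$ and $Z=e^{i\pi y}$. A unit square of the $(y,w)$ plane holds $N$ states. We assume $N\ge1$, not necessarily an integer. Cell $j$ is the interval $y=j+s$, $|s|\le1/2$, and $P_j$ is its projector.

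The atoms are taken to be frozen during a pulse, which imprints a phase $e^{-i\phi(y)}$ with $\phi$ of period one. The \emph{ideal lens} is
\begin{equation}
\phi=2\pi Ns^2 .
\label{lens}
\end{equation}
Its time-averaged depth, $md^2/4\tau^2=(\pi\tau_g/2\tau)^2k_BT$, is far below $k_BT$ when $\tau\gg\tau_g$. We say that a lens has aperture $a\le1$ and error $\eta$ if, up to a constant, $|\phi-2\pi Ns^2|\le\eta$ for $|s|\le a/2$. Outside the aperture $\phi$ is arbitrary. The first and last pulses have half the area, so one period is described by
\begin{equation}
U=HFH,\qquad H=e^{-i\phi/2},\qquad F=e^{-i\pi Nw^2}.
\end{equation}

The classical motion shows why this works. Write $w=l+\zeta$, with $l$ an integer and $|\zeta|\le1/2$. One period with the ideal lens gives
\begin{equation}
(j,l;\,s,\zeta)\mapsto(j+l,\,l;\,\zeta,\,-s).
\label{map}
\end{equation}
After two periods $s$ has changed sign and $j$ has changed by an even number. Hence $Z=(-1)^je^{i\pi s}$ has become its conjugate, whatever the velocity class $l$. We call $t=2n\tau$ the $n$th revival. The target signal $S^{(n)}$ is $S$ for even $n$ and $S^*$ for odd $n$, and $Z^{(n)}$ is defined likewise.

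Reading takes place at revivals, with pulses short enough for the atoms to be frozen. We describe a read by any channel with Kraus operators
\begin{equation}
A_i=e^{i\kappa_iy}g_i(y),\qquad \sum_i|g_i|^2=1,
\label{read}
\end{equation}
where each $g_i$ has period $\Lambda$ in $x$ and the sum may be an integral. Every quantum-jump trajectory of a frozen TLS in a classical field with the periodicity of the grating has this form, once the atom is back in its ground state. The model thus covers any saturation and any number of spontaneous recoils. It also covers the back-action of the lattice formed by the reading beam and the diffracted light.

Two quantities control the error. The first is
\begin{gather}
\mu=\int_0^1|e^{i\Theta(y)}-1|\,dy,\label{mu}\\
\Theta(y)=2\pi y+\phi(y-\delta)-\phi(y+\delta),\qquad\delta=\frac1{4N},\nonumber
\end{gather}
which equals $2/(\pi N)$ for the ideal lens. The second is
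\begin{multline}
\varepsilon_n=2(1-a^2)+4n\eta\\
+\frac1N\left[\frac{8}{\pi^2}\ln(50N+25)\,(2\ln n+5)+30\right].
\label{eps}
\end{multline}
The written state enters only through
\begin{equation}
\chi_{\alpha\beta}=\Tr(\rho D_{\alpha\beta}),\qquad D_{\alpha\beta}=e^{i\pi(\alpha y+\beta w)},
\end{equation}
with integer $\alpha$ and $\beta$. In particular $\chi_{10}=S$. We assume that $\sum|\chi_{\alpha\beta}|$ is finite.

\medskip
\noindent\textbf{Result 1.} \emph{Let $r\ge0$ reads divide $n$ revivals into blocks of lengths $n_0,\dots,n_r$. The final signal obeys}
\begin{equation}
|S_{\rm out}-S^{(n)}|\le C\sum_{i=0}^{r}\min\{n_i\mu,\ \varepsilon_{n_i}\}.
\label{main}
\end{equation}
\emph{Here $C$ is the sum of $|\chi_{\alpha\beta}|$ over $(\alpha,\beta)\ne(0,0)$ with $\beta$ even. Only odd $\alpha$ contribute if there are no reads, or if all the $g_i$ have period $d$.}
\medskip

The constant $C$ is of the order of the signal itself. For a Maxwellian gas with density harmonics $\chi_{\alpha0}$,
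\begin{equation}
|\chi_{\alpha\beta}|=|\chi_{\alpha0}|\,e^{-\beta^2\tau^2/2\tau_g^2}.
\end{equation}
For a weak sinusoidal grating in a smooth cloud, $C$ therefore tends to $2|S|$ once $\tau$ exceeds a few $\tau_g$. Equation (\ref{main}) is then a bound on the relative error in amplitude and phase, and it does not deteriorate as $T$ increases.

Two consequences follow for the ideal lens. First, with any number of reads of any strength,
\begin{equation}
|S_{\rm out}-S^{(n)}|\le C\,\frac{t}{t_r},\qquad t_r=\frac{md^2}{2\hbar}.
\label{recoil}
\end{equation}
The thermal time $\tau_g$ has been replaced by a recoil time that does not depend on temperature. Second, without intermediate reads the error stays below $C\varepsilon$ as long as
\begin{equation}
n\le\exp\left[\frac{\pi^2(\varepsilon N-30)}{16\ln(50N+25)}-\frac52\right].
\label{exp}
\end{equation}
Note also that the cost of a finite aperture in Eq.~(\ref{eps}) is paid once, and not at every pulse.

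In a free cloud the atoms eventually leave the beams. This can be prevented without losing the grating. At each revival we apply an additional kick
\begin{equation}
G=\sum_jP_j\,e^{2\pi iN\ell_jy},\qquad \ell_j\ \text{integer}.
\end{equation}
The choice $\ell_j=0$ for $|j|\le J$ and $\ell_j=-\operatorname{sgn}j$ otherwise is a box with pulsed, linear walls. The labels now evolve as $j\mapsto j+2l$, followed by $l\mapsto l+\ell_j$. In a wall $l$ is brought to zero in unit steps and the path is then retraced, so all these orbits are periodic.

\medskip
\noindent\textbf{Result 2.} \emph{Let the state without the probe be $\rho_0=N^{-1}\sum_jh_jP_jf(w)P_j$, with arbitrary cell populations $h_j$ and a normalized Maxwellian $f$. Let the written state have contrast at most $c$, in the sense that $\pm(\rho-\rho_0)\le c\rho_0$. For any integers $\ell_j$ and without intermediate reads, the probe-induced signal $\Delta S=S[\rho]-S[\rho_0]$ obeys}
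\begin{equation}
|\Delta S_{\rm out}-\Delta S^{(n)}|\le2c\left(1+\sqrt{2\pi}\,\frac{\tau_g}{\tau}\right)\varepsilon_n .
\label{box}
\end{equation}

For a weak sinusoidal grating $|\Delta S|\simeq c/2$, so this is again a relative bound. The form of $\rho_0$ neglects coherence between cells, as is natural for a thermal wavelength much smaller than $d$. Such coherence can also be removed exactly, without changing $S$, by giving each cell a random constant phase in the first pulse.

\section{Analysis and discussions}

We first introduce a norm in which errors add. We then estimate one echo and many echoes, and combine the estimates. Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

\emph{Infinite-temperature average.} Let $T_{jl}$ displace $(y,w)$ by $(j,l)$. We call a bounded operator \emph{periodic} if it commutes with all $T_{jl}$ with $j$ and $l$ even. We call a positive trace-class operator $Q$ a \emph{cell operator} if $\sum TQT^\dagger=1$, summed over the same displacements. For two cell operators and a periodic $Y$,
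\begin{align}
\Tr(QY)&=\sum_T\Tr(QYTQ'T^\dagger)\nonumber\\
&=\sum_T\Tr(T^\dagger QTYQ')=\Tr(Q'Y).
\end{align}
Thus $\av{Y}=\Tr(QY)/\Tr Q$ does not depend on $Q$.

To construct one, let $P_a$ project on $|y|\le a/2$ and let $P_c=P_0-P_a$. Let $B_a$ project on $|w|\le a/2$ and let $B=B_1$. Define
\begin{equation}
Q_{jl}=T_{jl}\,(P_aBP_a+P_cBP_c)\,T_{jl}^\dagger .
\end{equation}
Then $\sum_lQ_{jl}=P_j$ and $\Tr Q_{jl}=N$. Hence $Q=\sum_{j,l\in\{0,1\}}Q_{jl}$ is a cell operator of trace $4N$. For a periodic function $g(y)$, $\av{g}$ is its spatial mean.

Suppose that conjugation by a unitary $V$ permutes the even displacements, up to phases. It then maps cell operators to cell operators, so $\av{V^\dagger YV}=\av{Y}$. This applies to $F$, to every displacement and to every periodic unitary, including $H$. Since periodic unitaries span the periodic operators, it also gives $\av{XY}=\av{YX}$.

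For periodic $X$ we define
\begin{equation}
\|X\|_*=\sup\{|\av{YX}|:\ Y\text{ periodic},\ \|Y\|\le1\}.
\end{equation}
This quantity is unchanged by the above conjugations, by taking the adjoint, and by multiplication with a periodic unitary. It satisfies
\begin{equation}
\|X\|_*\le\frac{\|XQ\|_1}{4N},\qquad\|g(y)\|_*\le\av{|g|}.
\label{norms}
\end{equation}
The second inequality follows by splitting $|g|$ into two square roots and using cyclicity.

A read acts on observables as $\Phi(X)=\sum_iA_i^\dagger XA_i$. It preserves periodicity and fixes $Z$ and $Z^\dagger$. Cyclicity and displacement invariance give $\av{Y\Phi(X)}=\av{\Phi^*(Y)X}$, where $\Phi^*(Y)=\sum_iA_iYA_i^\dagger$. The map $\Phi^*$ is completely positive and unital, so it does not increase $\|Y\|$. Therefore
\begin{equation}
\|\Phi(X)\|_*\le\|X\|_*,\qquad\av{\Phi(X)}=\av{X}.
\label{contract}
\end{equation}
This is the precise sense in which reading is harmless.

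To pass to a real cloud we use an expansion known in signal analysis as the Janssen representation \cite{Janssen95}:
\begin{equation}
\Tr(\rho X)=\sum_{\alpha,\beta}\av{D_{\alpha\beta}^\dagger X}\,\chi_{\alpha\beta},
\label{janssen}
\end{equation}
valid for periodic $X$. To prove it, let $T_z$ be the displacement by a real vector $z$. The function $\Tr(\rho T_z^\dagger XT_z)$ is continuous and has period two in both components of $z$. Its Fourier coefficient of index $(\alpha,\beta)$ is $\Tr(\rho D_{\alpha\beta}\bar Y)$, where $\bar Y$ is the mean of $T_z^\dagger D_{\alpha\beta}^\dagger XT_z$ over one period. Now $\bar Y$ commutes with all displacements, so it is a number, and that number is $\av{D_{\alpha\beta}^\dagger X}$. The Fourier series converges absolutely, and $z=0$ gives Eq.~(\ref{janssen}).

\emph{One echo.} Let $E=e^{i\pi w/2}$, so that $Eg(y)E^\dagger=g(y+\delta)$. Free flight gives $F^\dagger ZF=EZE$ and $FZ^\dagger F^\dagger=EZ^\dagger E$. Moving the middle pulse through the factors $E$, we find
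\begin{equation}
e^{i\phi}\,EZE\,e^{-i\phi}=EZ^\dagger e^{i\Theta}E=FZ^\dagger F^\dagger\,E^\dagger e^{i\Theta}E .
\end{equation}
Since $H$ commutes with $Z$, this yields the exact identity
\begin{equation}
U^{\dagger2}ZU^2=Z^\dagger\,V^\dagger e^{i\Theta}V,\qquad V=EFH .
\label{echo}
\end{equation}
By Eq.~(\ref{norms}),
\begin{equation}
\|U^{\dagger2}ZU^2-Z^\dagger\|_*\le\mu .
\label{one}
\end{equation}

By Eqs.~(\ref{janssen}) and (\ref{echo}), the coefficient of $S^*$ in the first echo is $R=\int_0^1e^{i\Theta}dy$. For a sinusoidal pulse $\phi=\phi_0\cos2\pi y$ we get $|R|=|J_1(2\phi_0\sin2\pi\delta)|\le0.582$, the Bessel limit quoted above.

For the ideal lens, $\Theta$ is a multiple of $2\pi$ except at $y=1/2+u$ with $|u|<\delta$. There $\Theta=\pi+4\pi Nu$, which makes one uniform turn. It follows that
\begin{equation}
R=1-\frac1{2N},\qquad\mu=\frac{2}{\pi N}.
\end{equation}
The order $1/N$ of the loss is thus already attained at the first echo. If the pulse area is wrong by a fraction $\xi$, then $\Theta$ changes by at most $2\pi|\xi s|$, and $\mu$ grows by at most $\pi|\xi|/2$.

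\emph{Many echoes.} Let $V_n=(GU^2)^n$, where $G=1$ is allowed, and let $X_n=V_n^\dagger ZV_n-Z^{(n)}$. We shall prove that, for all $j$ and $l$,
\begin{equation}
\|X_nQ_{jl}\|_1\le N\varepsilon_n,\qquad\|X_n^\dagger Q_{jl}\|_1\le N\varepsilon_n .
\label{cell}
\end{equation}
The two proofs differ only by the exchange of $Z$ and $Z^\dagger$. Correcting $\phi$ inside the aperture changes $U$ by at most $\eta$ in norm, and $X_n$ by at most $4n\eta$. This accounts for the second term of Eq.~(\ref{eps}), so we now set $\eta=0$.

The kernel of $F$ is $\sqrt{N/i}\,e^{i\pi N(y-y')^2}$. Between two points of the central aperture the two half lenses cancel its quadratic terms, leaving
\begin{equation}
\langle s|U|s'\rangle=\sqrt{N/i}\;e^{-2\pi iNss'} .
\end{equation}
Let $\psi_k$, $k\ge0$, be the normalized eigenfunctions of $Q_a=P_aB_aP_a$ supported in the aperture, with decreasing eigenvalues $\lambda_k\in(0,1)$. They are the truncated prolate spheroidal functions with bandwidth parameter $c_0=\pi Na^2/2$. They have parity $(-1)^k$, and they diagonalize the finite Fourier transform \cite{Slepian61}:
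\begin{equation}
P_aU\psi_k=e^{-i\pi/4}(-i)^k\sqrt{\lambda_k}\,\psi_k .
\end{equation}
Because $U$ is unitary,
\begin{equation}
\|U\psi_k-e^{-i\pi/4}(-i)^k\psi_k\|\le e_k\equiv\sqrt{2(1-\lambda_k)} .
\label{quasi}
\end{equation}

Up to phases that do not depend on $k$, we have $UT_{jl}=T_{j+l,l}U$ and $GT_{jl}\psi_k=T_{j,l+\ell_j}\psi_k$. Equation (\ref{quasi}) therefore holds along every waveguide. Applying it $2n$ times gives
\begin{equation}
\|V_nT_{jl}\psi_k-e^{i\gamma}(-1)^{nk}T_{j'l'}\psi_k\|\le2ne_k .
\label{follow}
\end{equation}
Here $(j',l')$ is the classical image of $(j,l)$, the difference $j'-j$ is even, and $\gamma$ does not depend on $k$. No orthogonality between different waveguides has been used.

Let $\Pi$ be the parity operator and set $W=e^{-i\gamma}T_{j'l'}^\dagger V_nT_{jl}\Pi^n$. Equation (\ref{follow}) implies
\begin{equation}
\|(W-1)Q_a\|_1\le2\Sigma,\qquad\Sigma=\sum_k\lambda_k\min\{1,ne_k\}.
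\end{equation}
From $T_{jl}^\dagger ZT_{jl}=(-1)^jZ$ and $\Pi Z\Pi=Z^\dagger$ we obtain
\begin{equation}
T_{jl}^\dagger X_nT_{jl}=(-1)^j\,\Pi^nW^\dagger[Z,W-1]\,\Pi^n .
\end{equation}
The operator $Z$ shifts $w$ by $1/(2N)$. So $ZQ_aZ^\dagger$ differs from $Q_a$ by two velocity strips, each of trace at most $1/2$. Since $\Pi$ commutes with $Q_a$,
\begin{align}
\|T_{jl}^\dagger X_nT_{jl}Q_a\|_1&\le\|(W-1)Q_a\|_1\nonumber\\
&\quad+\|(W-1)ZQ_aZ^\dagger\|_1\nonumber\\
&\le4\Sigma+2 .
\end{align}
The remainder $Q_{00}-Q_a$ is positive and has trace $N(1-a^2)$. As $\|X_n\|\le2$, it contributes at most $2N(1-a^2)$.

It remains to bound $\Sigma$. Karnik, Romberg and Davenport \cite{Karnik21} proved that, for all $c_0>0$ and $0<u<1/2$,
\begin{multline}
\#\{k:u<\lambda_k<1-u\}\\
\le\frac2{\pi^2}\ln\left(\frac{100c_0}{\pi}+25\right)\ln\frac{5}{u(1-u)}+7 .
\end{multline}
The right side is at most $L\ln(10/u)+7$, where $L=(2/\pi^2)\ln(50N+25)$. With $u_k=\min\{\lambda_k,1-\lambda_k\}$, each term of $\Sigma$ is at most $\min\{1,n\sqrt{2u_k}\}$. Hence
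\begin{align}
\Sigma&\le\int_0^1\#\{k:u_k>z^2/2n^2\}\,dz\nonumber\\
&\le L\,[\ln(20n^2)+2]+7\le L(2\ln n+5)+7 .
\end{align}
Adding the contributions proves Eq.~(\ref{cell}).

\emph{Proof of Result 1.} Take $G=1$, so that $X_n$ is periodic. Equations (\ref{norms}) and (\ref{cell}) give $\|X_n\|_*\le\varepsilon_n$, and iterating Eq.~(\ref{one}) gives $\|X_n\|_*\le n\mu$.

Now evolve $Z$ through the whole sequence in the Heisenberg picture. Each block turns $Z$ or $Z^\dagger$ into its target and adds one error term. Reads leave the target unchanged. Neither reads nor other blocks increase $\|\cdot\|_*$ for an error already present, by Eq.~(\ref{contract}) and unitary invariance. The total error $X$ thus obeys $\|X\|_*\le\sum_i\min\{n_i\mu,\varepsilon_{n_i}\}$. Every coefficient in Eq.~(\ref{janssen}) is bounded by $\|X\|_*$.

Three symmetries remove the terms left out of $C$. All the maps preserve $\av{\cdot}$, and $\av{Z}=0$, so the $(0,0)$ term vanishes. Reads and $U^2$ map periodic operators commuting with $T_{01}$ to operators of the same kind, so odd $\beta$ do not appear. Finally, if the $g_i$ have period $d$, then $T_{10}^\dagger XT_{10}=-X$, so even $\alpha$ do not appear. This proves Eq.~(\ref{main}).

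\emph{Proof of Result 2.} Let $f_l$ be the maximum of $f$ on $|w-l|\le1/2$. Since $f$ has a single peak,
\begin{equation}
\sum_lf_l\le1+2\max f=1+\sqrt{2\pi}\,\tau_g/\tau .
\end{equation}
The inequality $P_0BP_0\le2Q_{00}$ gives $\rho_0\le(2/N)\sum h_jf_lQ_{jl}$. Moreover $\Tr(Q_{jl}|X_n|)\le\|X_nQ_{jl}\|_1$. By Eq.~(\ref{cell}), both $\Tr(\rho_0|X_n|)$ and $\Tr(\rho_0|X_n^\dagger|)$ are then at most $2\varepsilon_n\sum_lf_l$.

The contrast condition lets us write $\rho-\rho_0=c\rho_0^{1/2}M\rho_0^{1/2}$ with $\|M\|\le1$. The polar decomposition of $X_n$ and the Cauchy--Schwarz inequality give
\begin{equation}
|\Tr[(\rho-\rho_0)X_n]|^2\le c^2\Tr(\rho_0|X_n|)\Tr(\rho_0|X_n^\dagger|),
\end{equation}
which proves Eq.~(\ref{box}).

The walls also hold the atoms. By Eq.~(\ref{follow}), an atom prepared in the state $Q_{jl}/N$ is found outside cell $j'$ with probability at most $1-a^2+2\Sigma/N+2n\eta\le\varepsilon_n/2$.

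\emph{Finite optical resolution.} The cusps of the ideal lens are not essential. Suppose that only the first $K$ harmonics of the lattice are available. Choose $0<b<1/2$ and convolve Eq.~(\ref{lens}) with the Dolph--Chebyshev kernel \cite{Dolph46}
\begin{equation}
\mathcal K(u)=\mathcal Z^{-1}\,\mathcal T_{2K}\!\left(\frac{\cos\pi u}{\cos\pi b}\right).
\end{equation}
Here $\mathcal T_{2K}$ is the Chebyshev polynomial, and $\mathcal Z$ normalizes the integral over one period. The kernel is an even trigonometric polynomial of degree $K$. It is positive for $|u|\le b$ and bounded in modulus by $1/\mathcal Z$ on the rest of the period.

Integrating $\tan z\ge z$ gives $\cos(\pi b/2)/\cos\pi b\ge e^{3\pi^2b^2/8}\ge\cosh(\sqrt3\pi b/2)$. The interval $|u|\le b/2$ therefore ensures that $\mathcal Z\ge b\cosh(\sqrt3\pi Kb)-1$, which we take to be positive.

Convolution with an even kernel changes a true parabola only by a constant. For $|s|\le1/2-b$, the periodic parabola differs from the true one only at $|u|>b$, and the modulus of the difference integrates to at most $1/4$. We thus obtain a lens with
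\begin{equation}
a=1-2b,\qquad\eta\le\frac{\pi N}{2\,[\,b\cosh(\sqrt3\pi Kb)-1\,]} .
\end{equation}
For $K\gg\ln(nN)$, the choice $b=\ln(nNK^2)/(\sqrt3\pi K)$ adds only $O(\ln(nNK)/K)$ to $\varepsilon_n$. The dependence on the storage time remains logarithmic.

\emph{Numbers and limitations.} The experiment of Ref.~\cite{Almeida16} used cesium at $320\,\mu$K and an angle of $2^\circ$ between the beams. This gives $d=12.2\,\mu$m, $\tau_g=27\,\mu$s and $t_r=0.156$~s. For $\tau=200\,\mu$s we have $N\simeq248$ and a time-averaged depth of $15\,\mu$K. After twelve revivals, or $4.8$~ms, Eq.~(\ref{recoil}) bounds the relative error of a weak grating by $7\%$, even with a read at every revival. This time exceeds $170\,\tau_g$. For an angle of $1^\circ$ and $\tau=100\,\mu$s, $N\simeq2000$, and Eq.~(\ref{eps}) gives $\varepsilon_n<0.13$ at $n=10^4$, that is, after $2$~s.

These figures are for the ideal lens and are not forecasts for an experiment. The optical wavelength $\lambda$ limits $K$ to $2d/\lambda$, about $28$ at $2^\circ$. The term $4n\eta$ makes the logarithmic bound demanding on the accuracy of the lens, whereas the bound $n\mu$ is tolerant of pulse-area errors.

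The pulses must also be short compared with $d/\sigma_v$, which is $86\,\mu$s in the first example. A $5\,\mu$s pulse then has a peak depth of $0.6$~mK, and at a detuning of $10^4$ linewidths it scatters of the order of $10^{-2}$ photons per atom. Scattering by the pulses at revivals counts as a read in Result 1. Scattering by the intermediate pulses, finite pulse duration and collisions are not covered by our proofs. Finally, the protocol preserves the mean complex amplitude of one grating. It does not refocus the envelope of an image, and we make no claim about quantum states of light.

\section{Conclusions}

We have shown that the ballistic decay of the RIR memory can be removed within a pure TLS, without cooling the atoms or binding them to lattice sites. A pulsed lens array raises the echo amplitude from the Bessel limit of $0.58$ to $1-1/(2N)$. It keeps the error at $O(\ln N\ln n/N)$ after $n$ revivals, at any temperature, and pulsed walls confine the cloud with the same scaling. The memory remains nonvolatile in a nonperturbative sense: reads of any intensity can be made at every revival, and the error is still bounded by $Ct/t_r$. Extending the proofs to pulses of finite duration, and to azimuthal gratings that carry orbital angular momentum in a ring trap, are natural next steps.

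\end{document}
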